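# The reflected needle in the probe method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probe method tests a body with a sequence of solutions of the Helmholtz equation that blows up on a curve, the needle. Ikehata asked where the solutions reflected by a sound-hard obstacle blow up. He found the answer for two concentric discs, and expected that in general it is a curve obtained from the needle by a rule. We show that the question is decided by analytic continuation. We identify the largest blowup set for every Lipschitz obstacle in two or three dimensions and every admissible wave number. If the boundary is nowhere analytic near the point where the needle enters, there is no rule: the blowup sets are exactly the closed sets containing that point. For analytic boundaries in the plane a rule exists at every such wave number, and it is repeated Schwarz reflection. In three dimensions the reflection of a needle in a ball is in general a surface.

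AMS: 35R30, 35B60

## 1 Introduction

The probe method [I1, I2] reconstructs an obstacle from the Dirichlet-to-Neumann map by means of solutions that concentrate on a curve. In [I3] Ikehata proved that these solutions blow up on the whole curve, and he raised two questions about sound-hard obstacles. One was whether the blowup of the indicator sequence requires a small wave number. He recently removed this restriction in [I6]. The other asks what the obstacle does to the curve, and it is the subject of this paper.

Let $\Omega\subset\mathbb R^m$, $m=2,3$, be a bounded Lipschitz domain. Let $D$ be a nonempty Lipschitz open set with $\overline D\subset\Omega$ such that $\Omega_e=\Omega\setminus\overline D$ is connected. Let $k\ge0$ and $P=\triangle+k^2$. The word *solution* refers to the equation $Pv=0$. As in [I3], we assume that $0$ is an eigenvalue of $P$ neither for the Dirichlet problem in $\Omega$ nor for the mixed problem below.

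Let $\mathcal H$ be the space of solutions in $H^1(\Omega)$. The *reflected solution* $w=w[v]\in H^1(\Omega_e)$ of $v\in\mathcal H$ is defined by
$$
Pw=0\ \text{ in }\Omega_e,\qquad \partial_\nu w=-\partial_\nu v\ \text{ on }\partial D,\qquad w=0\ \text{ on }\partial\Omega .
$$
On $\partial\Omega$ we have $\partial_\nu w[v]=(\Lambda_D-\Lambda_0)(v|_{\partial\Omega})$, where $\Lambda_D$ and $\Lambda_0$ are the Dirichlet-to-Neumann maps with and without the obstacle.

A *needle* with tip $x$ is an injective piecewise linear curve $\sigma:[0,1]\to\overline\Omega$ with $\sigma(0)\in\partial\Omega$, $\sigma(]0,1])\subset\Omega$ and $\sigma(1)=x$. We also write $\sigma$ for its image, and $\sigma_t$ for the needle $\sigma|_{[0,t]}$. Let $G_k$ be the standard fundamental solution. A *needle sequence* is a sequence $\xi=\{v_n\}$ in $\mathcal H$ that converges to $G_k(\cdot-x)$ in $H^1_{\rm loc}(\Omega\setminus\sigma)$. Such sequences exist by the Runge approximation property [I3, Proposition 1.1].

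**Proposition 1.1** ([I3, Lemmas 2.1 and 2.2]). *For every needle sequence and every ball $B$ centred on $\sigma(]0,1])$ we have $\|\nabla v_n\|_{L^2(B\cap\Omega)}\to\infty$.*

Put $w_n=w[v_n]$. The *blowup set* $\mathcal B(\xi)$ consists of the points $z\in\overline{\Omega_e}$ such that $\|\nabla w_n\|_{L^2(B\cap\Omega_e)}\to\infty$ for every ball $B$ centred at $z$. It is closed. We say that $\sigma$ *enters $D$ at* $a=\sigma(t_0)$ if $0<t_0<1$, $\sigma(]0,t_0[)\subset\Omega_e$ and $\sigma(]t_0,1])\subset D$.

**Proposition 1.2** ([I3, Proposition 3.1]). *Let $k=0$, and let $D$ and $\Omega$ be the discs of radii $\epsilon<R$ centred at $0$. If $\sigma$ enters $D$ and avoids $\{|y|\le\epsilon^2/R\}$, then $\mathcal B(\xi)$ is the image of $\sigma\cap\overline D$ under $y\mapsto\epsilon^2y/|y|^2$.*

The Problem in Section 3 of [I3] is to describe $\mathcal B(\xi)$ when the needle meets the obstacle. It is suggested there that for general $D$, $\Omega$ and $k$ this set is a curve given by a rule. Reflected solutions are studied further in [I4, Section 4], and the survey [I5, Section 2.3.4] returns to the two discs. We know of no other obstacle for which the blowup set of an entering needle has been found.

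Our answer has four parts.

1. There is a largest blowup set $\sigma^R$, described by analytic continuation along $\sigma$. It is the blowup set of almost every needle sequence, in a sense made precise in Theorem 2.1.
2. If a $C^2$ boundary is not analytic at the first point of contact, then $\sigma^R$ is all of $\overline{\Omega_e}$ (Theorem 3.1). If the boundary is nowhere analytic near the entry point $a$, then every closed subset of $\overline{\Omega_e}$ containing $a$ is a blowup set, and no other set is (Theorem 3.2). So the expected rule fails for smooth obstacles arbitrarily close to the disc.
3. In the plane the rule holds for every $k$ and every needle sequence, provided the needle can be folded into $\Omega_e$ by Schwarz reflections (Theorem 4.1). For $k=0$ we determine $\sigma^R$ for all Lipschitz $D$ and $\Omega$ and all entering needles (Theorem 4.2).
4. In three dimensions, even for a ball, the blowup set is in general a surface (Theorem 5.1).

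Several tools are borrowed. Lemma 2.1 is the duality between Runge approximation and analytic continuation, which also underlies the no response test [P]. The use of a non-analytic boundary as an obstruction to continuing solutions comes from Honda, Nakamura and Sini [HNS]. Lemma 4.1 is a form of Lewy's reflection principle [L], and formula (5.1) is Weiss's sphere theorem [W]. Reflection is in general not point to point when $k>0$ or $m=3$ [KS, EK], so the Kelvin transform argument of [I3] does not carry over directly.

## 2 The reflected needle and analytic continuation

All pairings are bilinear. We write $\|\cdot\|_K$ for the norm of $L^2(K)$ and
$$
E_U(u,\varphi)=\int_U(\nabla u\cdot\nabla\varphi-k^2u\varphi)\,dy .
$$
The definition of $w[v]$ gives
$$
E_{\Omega_e}(w[v],\varphi)=E_D(v,\varphi),\qquad \varphi\in H^1_0(\Omega). \tag{2.1}
$$
Fix compact sets $K_1\subset K_2\subset\cdots$ of $\Omega\setminus\sigma$ whose interiors cover $\Omega\setminus\sigma$. By interior estimates, any sequence in $\mathcal H$ with $\|v_n-G_k(\cdot-x)\|_{K_n}\to0$ is a needle sequence.

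A *source* is a density of dipoles $\mu\in L^2(\Omega_e;\mathbb C^m)$. Its potentials with and without the obstacle are the functions $N_\mu\in H^1(\Omega_e)$ and $\Gamma_\mu\in H^1(\Omega)$ that vanish on $\partial\Omega$ and satisfy
$$
E_{\Omega_e}(N_\mu,\varphi)=\int_{\Omega_e}\mu\cdot\nabla\varphi\,dy=E_\Omega(\Gamma_\mu,\varphi),\qquad\varphi\in H^1_0(\Omega).
$$
The difference $W_\mu=N_\mu-\Gamma_\mu$ is a solution in $\Omega_e$. For $v\in\mathcal H$ we have (see A.1)
$$
\ell_\mu(v):=\int_{\Omega_e}\mu\cdot\nabla w[v]\,dy=-\langle\partial_\nu W_\mu,v\rangle_{\partial\Omega}. \tag{2.2}
$$

We say that a function *continues along* $\sigma$ if some solution in a neighbourhood of $\sigma(]0,1])$ agrees with it near $\sigma(t)$ for all small $t>0$. Since $\sigma$ is injective, this is the usual analytic continuation along a path.

**Definition 2.1.** A point $z\in\overline{\Omega_e}$ is *regular* if there is a ball $B$ centred at $z$ such that $W_\mu$ continues along $\sigma$ for every source $\mu$ vanishing outside $B$. The closed set $\sigma^R$ of the remaining points of $\overline{\Omega_e}$ is the *reflected needle*.

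**Lemma 2.1.** *Let $W\in H^1(\Omega_e)$ be a solution vanishing on $\partial\Omega$. Then $W$ continues along $\sigma$ if and only if there are a compact set $K\subset\Omega\setminus\sigma$ and a constant $C$ such that*
$$
|\langle\partial_\nu W,v\rangle_{\partial\Omega}|\le C\|v\|_K,\qquad v\in\mathcal H. \tag{2.3}
$$
*If (2.3) holds, some solution in $\Omega\setminus K$ agrees with $W$ near $\partial\Omega$.*

*Proof.* If $U\in H^1_0(\Omega)$ and $PU=g$ with $g\in L^2$ compactly supported in $\Omega$, Green's formula gives
$$
\langle\partial_\nu U,v\rangle_{\partial\Omega}=\int gv\,dy,\qquad v\in\mathcal H. \tag{2.4}
$$

Assume (2.3). By the Hahn–Banach theorem, $\langle\partial_\nu W,v\rangle=\int gv\,dy$ for some $g\in L^2(K)$. Let $U\in H^1_0(\Omega)$ solve $PU=g$. The traces of $\mathcal H$ fill $H^{1/2}(\partial\Omega)$, so $U-W$ has zero Cauchy data on $\partial\Omega$. Its extension by zero is a solution near $\partial\Omega$, and hence vanishes there. Thus $U$ is the required solution in $\Omega\setminus K$.

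Conversely, $W$ and its continuation together define a solution $U$ in a neighbourhood of $\partial\Omega\cup\sigma$ in $\Omega$. Take a cutoff function $\chi$ supported in this neighbourhood and equal to $1$ near $\partial\Omega\cup\sigma$. Then $P(\chi U)$ has compact support in $\Omega\setminus\sigma$, and (2.4) for $\chi U$ gives (2.3). □

**Lemma 2.2.** *Let $\mathcal M$ be a closed space of sources such that $W_\mu$ continues along $\sigma$ for all $\mu\in\mathcal M$. Then there are a compact set $K\subset\Omega\setminus\sigma$ and a constant $C$ such that $|\ell_\mu(v)|\le C\|\mu\|\,\|v\|_K$ for all $\mu\in\mathcal M$ and $v\in\mathcal H$.*

*Proof.* The sets $\{\mu\in\mathcal M: |\ell_\mu(v)|\le j\|v\|_{K_j}\text{ for all }v\}$ are closed, convex and balanced. By (2.2) and Lemma 2.1 they cover $\mathcal M$. By Baire's theorem one of them is a neighbourhood of $0$. □

Given a nonempty closed set $F\subset\overline{\Omega_e}$, enumerate as $B_1,B_2,\dots$ the balls of rational radius centred in a countable dense subset of $F$. We call
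$$
q_i(v)=\|\nabla w[v]\|_{B_i\cap\Omega_e}
$$
the *test seminorms* of $F$. We have $F\subset\mathcal B(\xi)$ if and only if $q_i(v_n)\to\infty$ for every $i$.

**Theorem 2.1.** *Let $\sigma$ be any needle.*

*(a) For every needle sequence, $\nabla w_n$ converges in $L^2$ near each point of $\overline{\Omega_e}\setminus\sigma^R$. In particular $\mathcal B(\xi)\subset\sigma^R$.*

*(b) There is a sequence $\{h_n\}$ in $\mathcal H$ with the following property. For every needle sequence $\{v_n\}$ and almost every $s\in\mathbb R$, the sequence $\{v_n+sh_n\}$ is a needle sequence with blowup set $\sigma^R$.*

*Proof.* At a regular point, Lemma 2.2 gives $\|\nabla w[v]\|_{B\cap\Omega_e}\le C\|v\|_K$. This proves (a).

For (b) we may assume $\sigma^R\ne\emptyset$. Let $q_i$ be the test seminorms of $\sigma^R$. No $q_i$ is bounded by a multiple of $\|\cdot\|_{K_n}$, since Lemma 2.1 would then make the centre of $B_i$ regular. Proposition A.1 therefore gives $h_n$ with $\|h_n\|_{K_n}\le1/n$ and $q_i(h_n)\ge n^3$ for all $i\le n$. For $n\ge i$, the set of $s$ with $q_i(v_n+sh_n)\le n$ is an interval of length at most $2/n^2$. By the Borel–Cantelli lemma, for almost every $s$ we have $q_i(v_n+sh_n)\to\infty$ for all $i$. □

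## 3 Obstacles with non-analytic boundary

Let $a=\sigma(t_0)$, $t_0<1$, be the first point of $\sigma$ in $\overline D$. We say that a function *extends across $a$* if it agrees, on the part of $\Omega_e$ near $a$, with a solution defined in a full neighbourhood of $a$. A solution in $\Omega_e$ that continues along $\sigma_{t_0}$ extends across $a$, because $a$ has arbitrarily small neighbourhoods whose intersection with $\Omega_e$ is connected.

**Lemma 3.1.** *Suppose that $m-1$ real vector fields are analytic near a point of $\partial D$, are linearly independent at this point, and are tangent to $\partial D$ almost everywhere. Then $\partial D$ is analytic near the point.*

*Proof.* Write $\partial D$ as a Lipschitz graph $y_m=\varphi(y')$, with the point at the origin. Every real combination $(X',X_m)$ of the fields satisfies $X_m=X'\cdot\nabla\varphi$ almost everywhere on the graph. By continuity $|X_m|\le C|X'|$ at the origin, so the horizontal parts of the fields are independent there. Solving for $\nabla\varphi$, we get $\nabla\varphi=F(y',\varphi)$ with $F$ analytic. Thus $\varphi$ is $C^1$, and $s\mapsto\varphi(sy')$ solves an analytic ordinary differential equation depending analytically on $y'$. Hence $\varphi$ is analytic. □

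**Theorem 3.1.** *Let $\partial D$ be $C^2$.*

*(a) If $\partial D$ is analytic near $a$, then $\sigma_t^R$ lies in any given neighbourhood of $a$ when $t>t_0$ is close enough to $t_0$.*

*(b) Otherwise $\sigma_t^R=\overline{\Omega_e}$ for every $t\ge t_0$.*

*Proof.* (a) Let $\mathcal M$ be the space of sources vanishing in a small ball centred at $a$. For $\mu\in\mathcal M$, the function $N_\mu$ extends across $a$ by analytic regularity for the Neumann problem [M, Chapter 6]. So $W_\mu$ continues along $\sigma_{t_0}$. Apply Lemma 2.2 to $\sigma_{t_0}$. The resulting compact set $K$ also misses $\sigma_t$ for $t$ close to $t_0$. By Lemma 2.1, all $W_\mu$ with $\mu\in\mathcal M$ continue along such a $\sigma_t$. So every point outside the closed ball is regular for $\sigma_t$.

(b) Suppose that $\sigma_t$ has a regular point. Then there is a ball $B$ with $\overline B\subset\Omega_e$ such that $N_\mu=W_\mu+\Gamma_\mu$ extends across $a$ for every real $\mu\in C_0^\infty(B)$. The gradients of these functions are tangent to $\partial D$. By Lemma 3.1 it suffices to show that they span the tangent space at $a$.

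If they do not, there is a tangent vector $\tau\ne0$ with $\tau\cdot\nabla N_\mu(a)=0$ for all such $\mu$. Fix $p>m$. For $\phi\in L^p(\Omega_e)$, let $N[\phi]$ solve $-PN=\phi$ with homogeneous mixed boundary conditions. The $W^{2,p}$ estimate near $\partial D$ gives $q\in L^{p'}(\Omega_e)$ such that
$$
\tau\cdot\nabla N[\phi](a)=\int_{\Omega_e}q\phi\,dy. \tag{3.1}
$$
Taking $\phi=-P\psi$ with $\psi\in C_0^\infty(\Omega_e)$ shows that $q$ is a solution. Taking $\phi=-\nabla\cdot\mu$ shows that $\nabla q=0$ in $B$. Hence $q$ is constant and $k^2q=0$.

By the trace theorem [G, Theorem 1.5.1.2] there is $\psi\in W^{2,p}(\Omega_e)$ that vanishes near $\partial\Omega$ and satisfies $\partial_\nu\psi=0$ on $\partial D$ and $\tau\cdot\nabla\psi(a)\neq0$. But (3.1) with $\phi=-P\psi$ gives $\tau\cdot\nabla\psi(a)=-q\int\triangle\psi\,dy=0$. This is a contradiction. □

The same alternative can be seen in the measured data.

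**Corollary 3.1.** *A $C^2$ boundary $\partial D$ is analytic near $a$ if and only if there is $t>t_0$ such that $(\Lambda_0-\Lambda_D)(v_n|_{\partial\Omega})$ is bounded in $H^{-1/2}(\partial\Omega)$ for every needle sequence for $\sigma_t$.*

*Proof.* In the analytic case, Theorems 3.1(a) and 2.1(a) and the Poincaré inequality bound $w_n$ in $H^1$ near $\partial\Omega$. So $\partial_\nu w_n$ is bounded.

Conversely, suppose that the data are bounded for all needle sequences for $\sigma_t$. Then $\|\partial_\nu w[v]\|_{H^{-1/2}(\partial\Omega)}\le C\|v\|_K$ for some compact $K\subset\Omega\setminus\sigma_t$. Otherwise we could add to a needle sequence a sequence that tends to $0$ off the needle and has unbounded data. By the symmetry of $\Lambda_0-\Lambda_D$ and Lemma 2.1, every $w[v]$ continues along $\sigma_t$. So every total field $v+w[v]$ extends across $a$.

Suppose that the gradients of the real total fields at $a$ are orthogonal to a tangent vector $\tau\ne0$, and define $q$ by (3.1). For $\psi\in C_0^\infty(\mathbb R^m\setminus\overline D)$ the function $\psi+N[P\psi]$ is a total field, so $\int_{\Omega_e}qP\psi\,dy=0$. Thus the extension of $q$ by zero is a solution across $\partial\Omega$, and $q=0$. This contradicts the last step of the preceding proof. Lemma 3.1 now applies. □

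From here on $\partial D$ is again only Lipschitz, and $\sigma$ enters $D$ at $a$.

**Lemma 3.2.** *Every blowup set contains $a$.*

*Proof.* Suppose not. Then $\nabla w_n$ is bounded in $L^2(Q\cap\Omega_e)$ along a subsequence, where $Q$ is a small neighbourhood of $a$ with $Q\cap\Omega_e$ a Lipschitz domain. Testing $k^2w_n=-\triangle w_n$ against one fixed function and using the Poincaré inequality, we see that $k^2w_n$ is also bounded in $L^2(Q\cap\Omega_e)$.

Choose a real $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $\sigma([t_0,1])$, with support in $D\cup Q$ and of small measure. Extend $\chi^2\overline{v_n}|_D$ to $\varphi\in H^1_0(D\cup Q)$ with $\|\varphi\|_{H^1}\le C\|\chi v_n\|_{H^1(D)}$. The real part of (2.1) gives
$$
\int_D\big(|\nabla(\chi v_n)|^2-k^2|\chi v_n|^2\big)dy\le\int_D|\nabla\chi|^2|v_n|^2dy+C\|\chi v_n\|_{H^1(D)} .
$$
The first term on the right is bounded, since $\overline D\cap\operatorname{supp}\nabla\chi$ misses $\sigma$. The Sobolev inequality gives
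$$
\|\chi v_n\|_{L^2(D)}\le C_D|\operatorname{supp}\chi|^{1/4}\|\chi v_n\|_{H^1(D)},
$$
so the term containing $k^2$ can be absorbed. Hence $\chi v_n$ is bounded in $H^1(D)$ along the subsequence. This contradicts Proposition 1.1 at the tip. □

We say that $\partial D$ is *nowhere analytic near $a$* if, in some neighbourhood of $a$, no nonempty open piece of $\partial D$ is an analytic hypersurface. Any smooth boundary acquires this property after an arbitrarily small $C^\infty$ perturbation. Let $\mathcal E$ be the space of germs at $a$ of solutions in full neighbourhoods of $a$ that satisfy $\partial_\nu u=0$ on $\partial D$.

**Lemma 3.3.** *If $\partial D$ is nowhere analytic near $a$, then $\dim\mathcal E\le2$.*

*Proof.* Let $f$ be a real analytic function vanishing on $\partial D$ near $a$. Then $\nabla f$ also vanishes there, since otherwise the implicit function theorem would produce an analytic piece of $\partial D$. By induction all derivatives of $f$ vanish at $a$, so $f=0$.

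The space $\mathcal E$ is spanned by its real elements. If $m=2$, Lemma 3.1 and the preceding remark show that these are constant. If $m=3$, they show that $\nabla u\times\nabla\tilde u\equiv0$ for all real $u,\tilde u\in\mathcal E$.

Take three real elements $u_1,u_2,u_3$ with $u_1$ not constant. Near a point where $\nabla u_1\ne0$ we have $u_j=F_j(u_1)$, and hence
$$
|\nabla u_1|^2F_j''-k^2u_1F_j'+k^2F_j=0 .
$$
Along a curve parametrized by $u_1$, this is one linear equation of second order satisfied by all three $F_j$. So the $u_j$ are linearly dependent. □

Now we can prove that for such obstacles there is no rule.

**Theorem 3.2.** *Let $m=2$ or $3$ and $k\ge0$. Assume that $\sigma$ enters $D$ at $a$ and that $\partial D$ is nowhere analytic near $a$.*

*(a) Let $F\subset\overline{\Omega_e}$ be any closed connected set containing $a$. There is a needle sequence such that $\mathcal B(\xi)=F$ and $\nabla w_n$ converges in $L^2$ near every other point of $\overline{\Omega_e}$.*

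*(b) The blowup sets of the needle sequences for $\sigma$ are exactly the closed subsets of $\overline{\Omega_e}$ that contain $a$.*

*Proof.* (a) Put
$$
Q_n=\{z\in\Omega_e:\operatorname{dist}(z,F)>1/n\},\qquad Y_n=L^2(Q_n;\mathbb C^m),\qquad A_nv=\nabla w[v]|_{Q_n}.
$$
We regard the elements of $Y_n$ as sources. Each $z\in F$ has a neighbourhood, contained in the ball of radius $1/n$ about $z$, whose intersection with $\Omega_e$ is connected. Let $O_n$ be the union of these intersections. It is open and disjoint from $Q_n$. It is connected because $F$ is.

*Step 1. The space $\mathcal M_n=\{\mu\in Y_n: W_\mu\text{ continues along }\sigma\}$ is closed.*

For $\mu\in Y_n$, the function $\Gamma_\mu$ is a solution near $\sigma([t_0,1])$. So $\mu\in\mathcal M_n$ if and only if $N_\mu$ extends across $a$. The germ of the extension defines a linear map $\mathcal M_n\to\mathcal E$. Its kernel is $\{\mu\in Y_n:N_\mu=0\text{ in }O_n\}$, which is closed. By Lemma 3.3 the kernel has finite codimension in $\mathcal M_n$, so $\mathcal M_n$ is closed.

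Note that $\mathcal M_n$ is invariant under complex conjugation. Let $\Pi_n$ be the orthogonal projection of $Y_n$ onto it.

*Step 2. There is a needle sequence for which $\nabla w_n$ converges off $F$.*

Start from any needle sequence $\{v^0_j\}$. By Lemma 2.2, $\Pi_nA_nv^0_j$ converges as $j\to\infty$. So the closed affine space
$$
\mathcal A_n=\Big\{g\in Y_n:\int\mu\cdot g\,dy=\lim_j\ell_\mu(v_j^0)\ \text{ for all }\mu\in\mathcal M_n\Big\}
$$
is nonempty and parallel to $\mathcal M_n^\perp$. Restriction to $Q_n$ maps $\mathcal A_{n+1}$ into $\mathcal A_n$. The range is dense, because the restriction of $\mathcal M_{n+1}^\perp$ has orthogonal complement $\mathcal M_{n+1}\cap Y_n=\mathcal M_n$. Choose $g_n\in\mathcal A_n$ inductively so that $\|g_{n+1}-g_n\|_{Q_n}\le2^{-n}$.

For every $g\in\mathcal M_n^\perp$, the pair $(0,g)$ lies in the closure of
$$
\{(h|_{K_n},A_nh):h\in\mathcal H\}\subset L^2(K_n)\times Y_n .
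$$
Indeed, if $(f,\mu)$ annihilates this space, then $\ell_\mu(h)=-\int fh\,dy$. By Lemma 2.1 we get $\mu\in\mathcal M_n$, and so $\int\mu\cdot g\,dy=0$.

Take $j$ large, apply this fact to $g=(1-\Pi_n)(g_n-A_nv_j^0)$, and add the resulting $h$ to $v^0_j$. We obtain $v_n'\in\mathcal H$ with
$$
\|v_n'-G_k(\cdot-x)\|_{K_n}+\|A_nv_n'-g_n\|\le1/n .
$$
Thus $\{v_n'\}$ is a needle sequence, and $\nabla w[v'_n]$ converges in $L^2(Q_l)$ for every $l$.

*Step 3. No test seminorm $q_i$ of $F$ is bounded by a multiple of $p_n(v)=\|v\|_{K_n}+\|A_nv\|$.*

Suppose that $q_i\le Cp_n$. Choose a ball $B$ with $\overline B\subset B_i\cap O_n$. For an entire solution $u$, let $\mu'$ be $\nabla u$ on $B$ and $0$ elsewhere. Then $|\ell_{\mu'}|\le C'p_n$. By the Hahn–Banach theorem there is $\mu\in Y_n$ with $|\ell_{\mu+\mu'}(v)|\le C'\|v\|_{K_n}$. By Lemma 2.1, $N_{\mu+\mu'}$ extends across $a$ and defines an element of $\mathcal E$.

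Do this for three solutions $u$ with linearly independent gradients. By Lemma 3.3, a nontrivial linear combination gives the zero germ. For this combination, $N_{\mu+\mu'}$ vanishes in the connected set $O_n\setminus\overline B$. Test its equation with $\zeta\overline u$, where $\zeta\in C_0^\infty(O_n)$ equals $1$ near $\overline B$. Since $\overline u$ is a solution and $N_{\mu+\mu'}|_B\in H^1_0(B)$, we get
$$
\int_B|\nabla u|^2dy=E_B(N_{\mu+\mu'},\overline u)=0 .
$$
This contradicts the independence of the gradients.

By Proposition A.1 there is now $h_n$ with $p_n(h_n)\le1/n$ and $q_i(h_n)\ge n+q_i(v_n')$ for all $i\le n$. The sequence $v_n=v_n'+h_n$ proves (a).

(b) Blowup sets are closed, and they contain $a$ by Lemma 3.2. Conversely, let $F\ni a$ be closed. By (a) we may assume $F\ne\overline{\Omega_e}$. Cover $\overline{\Omega_e}\setminus F$ by countably many small coordinate balls or half balls $V_j$ that miss $F$. Each $F_j=\overline{\Omega_e}\setminus V_j$ is closed and connected and contains $F$. Let $\xi^j$ be the sequence given by (a) for $F_j$.

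Let $j(n)$ take every value infinitely often. Choose for $v_n$ a term of $\xi^{j(n)}$ so far out that $\|v_n-G_k(\cdot-x)\|_{K_n}\le1/n$ and $q_i(v_n)\ge n$ for $i\le n$, where $q_i$ are the test seminorms of $F$. This needle sequence blows up on $F$. Near a point of $V_j$, the sequence $\nabla w_n$ is bounded along the indices with $j(n)=j$. Hence its blowup set is $F$. □

## 4 The rule in two dimensions

We identify $\mathbb R^2$ with $\mathbb C$. Put
$$
J(\alpha,\beta)=\sum_{j\ge0}\frac{(-k^2\alpha\beta/4)^j}{(j!)^2}.
$$
We use Vekua's representation [V, Chapter I]. If $T$ is a simply connected domain and $b\in T$, the real solutions in $T$ are exactly the functions
$$
v(y)=cJ_0(k|y-b|)+2\operatorname{Re}\int_b^yJ(y-s,\overline y-\overline b)\,\phi(s)\,ds, \tag{4.1}
$$
with $c\in\mathbb R$ and $\phi$ holomorphic in $T$. Both are uniquely determined, and $c=v(b)$. By the open mapping theorem, a sequence $\{v_n\}$ is locally bounded in $T$ if and only if the corresponding $\{(c_n,\phi_n)\}$ is.

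**Lemma 4.1.** *Let $T$ be a simply connected domain, $I\subset T$ an analytic arc and $b\in I$. Let $\rho:T\to\mathbb C$ be an injective anticonformal map that fixes $I$ pointwise. Let $\mathcal T$ be either the Dirichlet or the Neumann trace on $I$. There is a linear map $v\mapsto\tilde v$ from solutions in $T$ to solutions in $\rho(T)$ with the following properties.*

*(i) $\mathcal T(v+\tilde v)=v(b)\,\mathcal TJ_0(k|\cdot-b|)$.*

*(ii) Let $T'$ be a simply connected domain with $b\in T'\subset T$, and let $\{v_n(b)\}$ be bounded. Then $\{v_n\}$ is locally bounded in $T'$ if and only if $\{\tilde v_n\}$ is locally bounded in $\rho(T')$.*

*Proof.* It suffices to treat real $v$, given by (4.1). The function $S=\overline\rho$ is holomorphic and injective, and $S(y)=\overline y$ on $I$. For $\psi$ holomorphic in $S(T)$ put
$$
U^+(s,t)=\int_b^sJ(s-s',t-\overline b)\phi(s')\,ds',\qquad U^-(s,t)=\int_{\overline b}^tJ(s-b,t-t')\psi(t')\,dt' .
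$$
Let $\kappa=1$ in the Dirichlet case and $\kappa=-1$ in the Neumann case. Then $\partial_y+\kappa S'(y)\partial_{\overline y}$ is a nonzero multiple of the tangential, respectively normal, derivative on $I$. We require that
$$
(\partial_s+\kappa S'(s)\partial_t)(U^++U^-)=0\quad\text{for }t=S(s),\ s\in T .
$$
Since $J(0,\beta)=J(\alpha,0)=1$, this condition reads
$$
\phi(s)+\int_b^sH_1(s,s')\phi(s')\,ds'+\kappa\varphi(s)+\int_b^sH_2(s,s')\varphi(s')\,ds'=0, \tag{4.2}
$$
where $\varphi=(\psi\circ S)S'$, and $H_1,H_2$ are holomorphic on $T\times T$ and independent of $v$. Equation (4.2) is a Volterra equation of the second kind for $\varphi$, and equally for $\phi$. By successive approximation, it defines a topological isomorphism $\phi\mapsto\varphi$ of the holomorphic functions on $T$, and likewise on each $T'$.

Define $\tilde v(y)=2\operatorname{Re}U^-(y,\overline y)$ for $y\in\rho(T)$. This is the representation (4.1) in $\rho(T)$ with $c=0$ and density $\overline{\psi(\overline s)}$. Property (ii) follows. Property (i) holds by construction; in the Dirichlet case we also use that $U^\pm(b,\overline b)=0$. □

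The rule is to reflect the rest of the needle each time it leaves $\Omega_e$.

**Definition 4.1.** Let $\sigma$ enter $D$ at $\sigma(t_0)$, and put $\gamma_0=\sigma$. We say that $\sigma$ *can be folded* if there are $t_0<t_1<\dots<t_L=1$, maps $\rho_j$ and arcs $\gamma_j=\rho_j\circ\gamma_{j-1}$, $1\le j\le L$, such that:

1. The point $a_{j-1}=\gamma_{j-1}(t_{j-1})$ lies on $\partial\Omega_e$, and $\partial\Omega_e$ is analytic near it. The map $\rho_j$ is injective and anticonformal in a neighbourhood of $\gamma_{j-1}([t_{j-1},1])$. Near $a_{j-1}$ it is the Schwarz reflection in $\partial\Omega_e$.
2. $\gamma_j(]t_{j-1},t_j[)\subset\Omega_e$ for each $j$, and $\gamma_L(1)\in\Omega_e$.
3. Any two of the arcs $\gamma_j([t_{j-1},t_j])$, $1\le j\le L$, have finitely many common points.

Here $\gamma_j(t)$ is defined from slightly before $t_{j-1}$ up to $1$. If $\partial D$ is analytic near $a$, then $\sigma_t$ can be folded, with $L=1$, for all $t>t_0$ close to $t_0$.

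**Theorem 4.1.** *Let $m=2$ and $k\ge0$. If $\sigma$ can be folded, then for every needle sequence*
$$
\mathcal B(\xi)=\sigma^R=\bigcup_{j=1}^L\gamma_j([t_{j-1},t_j]).
$$
*In particular this set does not depend on $k$.*

*Proof.* We construct sequences of solutions $\{v_n^j\}$ near $\gamma_j$ with the following property.

$(*)$ The sequence is locally bounded off $\gamma_j$, and no subsequence is bounded in any disc centred on $\gamma_j$.

The sequence $v_n^0=v_n$ satisfies $(*)$ by Proposition 1.1. Suppose that $v_n^{j-1}$ has been constructed. Take a thin simply connected neighbourhood $T$ of $\gamma_{j-1}([t_{j-1},1])$ that meets $\gamma_{j-1}$ in a single terminal subarc, so that $T\setminus\gamma_{j-1}$ is connected. Take a small arc $I\subset T\cap\partial\Omega_e$ through $a_{j-1}$ and a point $b\in I\setminus\gamma_{j-1}$. Let $v_n^j$ be the image of $v_n^{j-1}$ under the map of Lemma 4.1 for $\rho=\rho_j$. We use the Neumann trace on $\partial D$ and the Dirichlet trace on $\partial\Omega$.

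A point of $T\setminus\gamma_{j-1}$ can be joined to $b$ by a simple polygon in $T\setminus\gamma_{j-1}$. Applying (ii) to a thin neighbourhood $T'$ of this polygon gives the first half of $(*)$.

Next suppose that a subsequence of $v_n^j$ is bounded in $\rho_j(\Delta)$, where $\Delta\subset T$ is a disc centred at $y\in\gamma_{j-1}$. Join $b$ to $y$ inside the connected set $(T\setminus\gamma_{j-1})\cup\Delta$, and apply (ii) in the other direction. We find that a subsequence of $v_n^{j-1}$ is bounded near $y$, which is impossible. This proves $(*)$ for $v^j_n$.

Each $\rho_j$ interchanges the two sides of $\partial\Omega_e$ near $a_{j-1}$. Hence $\gamma_j$ lies outside $\overline{\Omega_e}$ just before $t_{j-1}$ and, if $j<L$, just after $t_j$. So we can choose cutoff functions $\chi_j$ equal to $1$ near $\gamma_j([t_{j-1},t_j])$ whose supports contain no other point of $\gamma_j\cap\overline{\Omega_e}$. Put
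$$
e_n=w_n-\sum_{j=1}^L\chi_jv_n^j .
$$

The set $\overline{\Omega_e}\cap\operatorname{supp}\nabla\chi_j$ misses $\gamma_j$, so $Pe_n$ is bounded in $L^2(\Omega_e)$. The boundary data of $e_n$ are sums of traces of $v_n^0$, on $\partial D$ only, and of the functions $\chi_jv^j_n$. The $j$th term can be unbounded only at $a_{j-1}$ and $a_j$. Near $a_{j-1}$, the traces of $v_n^{j-1}$ and $v_n^j$ cancel up to a bounded smooth term, by (i). Well-posedness of the mixed problem shows that $e_n$ is bounded in $H^1(\Omega_e)$.

Therefore $\mathcal B(\xi)$ is contained in the union of the arcs. By $(*)$ and the Poincaré inequality, it contains every point of $\Omega_e$ that lies on exactly one arc. These points are dense in the union, and $\mathcal B(\xi)$ is closed. The statement about $\sigma^R$ follows from Theorem 2.1(b). □

For $k=0$ we can drop the hypotheses of Definition 4.1. The domain $\Omega_e$ is conformally equivalent to a domain bounded by analytic curves, and the map extends to a homeomorphism of the closures. This makes $\overline{\Omega_e}$ a bordered Riemann surface.

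Take four copies of it, labelled by $(\alpha,\beta)\in\{\pm1\}^2$, and give the conjugate structure to those with $\alpha\beta=-1$. Glue $(\alpha,\beta)$ to $(-\alpha,\beta)$ along $\partial\Omega$, and to $(\alpha,-\beta)$ along $\partial D$. We obtain a compact Riemann surface $X$ with a folding map $\pi:X\to\overline{\Omega_e}$. Let $\iota:\Omega_e\to X$ be the inclusion of the copy $(1,1)$.

**Theorem 4.2.** *Let $m=2$ and $k=0$. Let $\Omega$ and $D$ be Lipschitz, and let $\sigma$ enter $D$ at $\sigma(t_0)$.*

*(a) If $\iota$ has an analytic continuation $\hat\iota$ along $\sigma$, as a map into $X$, then $\sigma^R=\pi\hat\iota\big(\sigma([t_0,1])\big)$.*

*(b) Otherwise $\sigma^R=\overline{\Omega_e}$.*

*Proof.* For a function $u$ on $\Omega_e$, put $\hat u=\alpha\,u\circ\pi$ on the copy $(\alpha,\beta)$. Suppose that, near $\pi(p)$, the function $u$ is harmonic, has finite energy and satisfies the homogeneous mixed boundary conditions. Then $\hat u$ is harmonic near $p$, by conformal invariance and the reflection principle.

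Let $N(y,z)$ and $\Gamma(y,z)$ be the Green functions of the mixed problem in $\Omega_e$ and of the Dirichlet problem in $\Omega$. For $z\in\Omega_e$ and a real vector $e\ne0$, put $u_{z,e}=e\cdot\nabla_zN(\cdot,z)$. Let $\mu$ be $e$ times the normalized characteristic function of a small disc centred at $z$. The mean value property gives
$$
W_\mu=u_{z,e}-e\cdot\nabla_z\Gamma(\cdot,z). \tag{4.3}
$$

(a) Put $\gamma=\pi\hat\iota(\sigma([t_0,1]))$, and note that $a\in\gamma$. If $\mu$ vanishes near $\gamma$, then $\hat N_\mu\circ\hat\iota-\Gamma_\mu$ is harmonic near $\sigma([t_0,1])$ and continues $W_\mu$. Hence $\sigma^R\subset\gamma$.

Suppose that a point of $\gamma$ is regular, with ball $B$. By Lemmas 2.1 and 2.2, all $W_\mu$ with $\mu$ supported in $B$ continue to one connected neighbourhood $T$ of $\sigma([t_0,1])$. We may assume that $\hat\iota$ is defined on $T$. Since $\hat\iota$ is an open map, there is $y\in T\cap D$ with $z=\pi\hat\iota(y)\in B\cap\Omega_e$. Off a discrete subset of $T$, the continuation of (4.3) equals $\hat u_{z,e}\circ\hat\iota-e\cdot\nabla_z\Gamma(\cdot,z)$. This function is unbounded near $y$, a contradiction.

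(b) Suppose that there is a regular point. By (4.3) there is a disc $B\subset\Omega_e\setminus\sigma$ such that $u_{z,e}$ continues along $\sigma$ for all $z\in B$ and all $e$. Let $t_*$ be the supremum of the $t$ for which $\iota$ continues along $\sigma_t$. Since $X$ is compact, $\hat\iota(\sigma(t))$ has a cluster point $p$ as $t\uparrow t_*$.

Let $\zeta$ be a local coordinate at $p$. The function $z\mapsto\partial_\zeta\hat N(p,z)$ is harmonic in $\Omega_e\setminus\{\pi(p)\}$. It is unbounded near $\pi(p)$; when $\pi(p)$ is a boundary point, this follows from the method of images in the coordinate $\zeta$. So its gradient does not vanish on any open set. Hence there are $z\in B\setminus\{\pi(p)\}$ and $e$ such that $d\hat u_{z,e}(p)\ne0$.

Near $p$ write $\hat u_{z,e}=\operatorname{Re}h$. Then $h$ maps a neighbourhood of $p$ biholomorphically onto a disc of some radius $2r$ centred at $h(p)$. On a small disc $\Delta$ centred at $\sigma(t_*)$, write the continuation of $u_{z,e}$ as $\operatorname{Re}f$, where $f$ is holomorphic and has oscillation less than $r$.

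Choose $t<t_*$ such that $\sigma([t,t_*])\subset\Delta$ and $\hat\iota(\sigma(t))$ lies in the preimage under $h$ of the concentric disc of radius $r$. Near $\sigma(t)$ we have $h\circ\hat\iota=f+ic$ for a real constant $c$. Thus $h^{-1}(f+ic)$ continues $\hat\iota$ to all of $\Delta$. It follows that $\iota$ continues along the whole of $\sigma$. □

For the concentric discs of Proposition 1.2, $X$ is the quotient of $\mathbb C\setminus\{0\}$ by the dilation with factor $(R/\epsilon)^4$, and $\iota$ is the quotient map. If the needle avoids the centre, $\sigma^R$ is a curve that bounces between the two circles. If it passes through the centre, $\sigma^R$ is the whole closed annulus. For confocal ellipses, the same alternative holds with the two foci in place of the centre.

## 5 Three dimensions: an example

Let $m=3$, $k=0$ and $D=\{|y|<\epsilon\}$. Let $\sigma$ enter $D$ at $a=\sigma(t_0)$ and avoid the origin. Put $\theta(t)=\sigma(t)/|\sigma(t)|$ and
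$$
\Sigma=\{\,r\theta(t): t_0\le t\le1,\ \ \epsilon\le r\le\epsilon^2/|\sigma(t)|\,\}.
$$
This set is swept out by the radial segments joining the Kelvin image of the needle to the sphere.

**Theorem 5.1.** *Assume that $\Sigma\subset\Omega$ and that $\theta$ is injective on $[t_0,1]$. Then $\mathcal B(\xi)=\Sigma$ for every needle sequence. In particular the blowup set is two-dimensional.*

*Proof.* For $r\ge\epsilon$ and $\theta\in S^2$ put
$$
\mathcal Kv(r\theta)=\frac\epsilon r\,v\Big(\frac{\epsilon^2}r\theta\Big)-\frac1\epsilon\int_0^{\epsilon^2/r}v(s\theta)\,ds. \tag{5.1}
$$
This operator sends the solid harmonic $r^lY_l$ to $\frac l{l+1}\epsilon^{2l+1}r^{-l-1}Y_l$. So for $v\in\mathcal H$ the function $\mathcal Kv$ is harmonic outside $D$, and $\partial_r\mathcal Kv=-\partial_rv$ on $\partial D$.

The segment in (5.1) meets $\sigma$ exactly when $r\theta\in\Sigma$. Hence $\mathcal Kv_n$ converges off $\Sigma$, locally uniformly with all derivatives. In particular it converges near $\partial\Omega$, so $w_n-\mathcal Kv_n$ is bounded in $H^1(\Omega_e)$. This gives $\mathcal B(\xi)\subset\Sigma$.

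For the reverse inclusion, consider $z=r\theta(t)$ with $t_0<t<1$ and $\epsilon<r<\epsilon^2/|\sigma(t)|$. Such points are dense in $\Sigma$. Suppose that $z\notin\mathcal B(\xi)$. By the Poincaré inequality and the convergence off $\Sigma$, a subsequence of $\mathcal Kv_n$ is bounded near $z$. Put
$$
h_n(\theta)=\int_0^\epsilon v_n(s\theta)\,ds .
$$
The segment $\{s\theta(t):\epsilon^2/r\le s\le\epsilon\}$ misses the needle. So (5.1) shows that $h_n$ is bounded near $\theta(t)$ along the subsequence.

Since $v_n$ is harmonic, the Laplacian on the sphere satisfies
$$
\triangle_{S^2}h_n=-\int_0^\epsilon\partial_s(s^2\partial_sv_n)\,ds=-\epsilon^2(\partial_rv_n)(\epsilon\theta).
$$
The right-hand side is locally bounded off $\theta(t_0)$. Moreover, off the arc $\theta([t_0,1])$, the sequence $h_n$ converges locally uniformly to
$$
h(\theta)=\int_0^\epsilon G_0(s\theta-x)\,ds .
$$

Take a thin smooth neighbourhood $V\subset S^2$ of $\theta([t,1])$ with $\theta(t_0)\notin\overline V$. We choose it so that $\partial V$ meets the arc only in the region around $\theta(t)$ where the subsequence is bounded. By the maximum principle the subsequence is bounded in $V$. But $h(\theta)\to\infty$ as $\theta\to\theta(1)\in V$. This contradiction completes the proof. □

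## 6 Remark

The needle sequences of Theorem 3.2 depend on $D$. The theorem shows that the geometry alone does not determine the blowup set. It does not give a way to steer the reflection from an unknown obstacle.

Two descriptions remain incomplete. For a general analytic surface in three dimensions, Theorems 2.1 and 3.1 characterize and localize $\sigma^R$, but we have not determined its shape. In the plane with $k>0$, we have not proved an analogue of Theorem 4.2(b) for a needle that runs into a singularity of the Schwarz reflection inside the obstacle.

## Appendix

**A.1. Proof of (2.2).** Put $u=v+w[v]$. Since $N_\mu$ vanishes on $\partial\Omega$, we have $E_{\Omega_e}(N_\mu,u)=0$. Hence
$$
\ell_\mu(v)=E_{\Omega_e}(N_\mu,w[v])=-E_{\Omega_e}(N_\mu,v).
$$
Also $E_\Omega(\Gamma_\mu,v)=0$. Let $\zeta$ be a smooth function equal to $1$ near $\partial\Omega$ and to $0$ near $\overline D$. The equations for $N_\mu$ and $\Gamma_\mu$ give $E_{\Omega_e}(N_\mu,(1-\zeta)v)=E_\Omega(\Gamma_\mu,(1-\zeta)v)$. Therefore
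$$
E_{\Omega_e}(N_\mu,v)=E_{\Omega_e}(W_\mu,\zeta v)=\langle\partial_\nu W_\mu,v\rangle_{\partial\Omega}.\qquad\Box
$$

**A.2. Seminorms.**

**Proposition A.1.** *Let $p,q_1,\dots,q_n$ be seminorms on a vector space such that no $q_i$ is bounded by a multiple of $p$. For every $M>0$ there is $h$ with $p(h)\le1/M$ and $q_i(h)\ge M$ for all $i$.*

*Proof.* Choose $h_i$ with $p(h_i)\le1/(nM)$ and $q_i(h_i)>2nM$. For $c\in[0,1]^n$ put $h=\sum c_ih_i$, so that $p(h)\le1/M$. When the other coordinates are fixed, the values of $c_i$ with $q_i(h)<M$ form an interval of length at most $2M/q_i(h_i)<1/n$. So the $n$ exceptional sets cannot cover the cube. □
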